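# Monotone models for non-monotone evolution systems in heterogeneous habitats

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a canonical map from the entire solutions of a non-monotone system of KPP type to those of a monotone system with the same linearization. The habitat, the dispersal and the delay are arbitrary. The map respects symmetries, changes each solution by a bounded factor, and is onto under a mild compactness assumption. If the birth function contracts a metric $du/\varphi(u)$ with $\varphi$ concave, the map is bijective and transfers stability. This criterion is sharp. It determines a critical reproduction ratio, below which the map is bijective in every habitat and above which it fails to be injective on some finite patch network. The ratio is $e^2$ for the Nicholson function and $q/(q-2)$ for the Mackey–Glass function with exponent $q>2$. As applications, we obtain threshold dynamics and globally attractive forced waves for non-monotone delayed equations in shifting habitats, and the global dynamics of a nonlocal Dirichlet problem.

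## 1 Introduction

A standard model for a population with maturation period $\tau>0$ is
$$u_t=du_{xx}-\mu u+\mu f(u(t-\tau,x)),\qquad x\in\mathbb R. \tag{1.1}$$
If the birth function $f$ is nondecreasing, the solution maps have two properties:

- **(P1)** they commute with spatial translations;
- **(P2)** they preserve the order of initial data.

The theory of spreading speeds and traveling waves of Weinberger [16] and of Liang and Zhao [10] rests on these properties. Both often fail. The Nicholson and Mackey–Glass functions
$$f(u)=Pue^{-u},\qquad f(u)=\frac{Pu}{1+u^q}\quad(q>1) \tag{1.2}$$
are not monotone, and a habitat moving at speed $c$ leads to
$$u_t=du_{xx}-\mu u+\mu f(x-ct,u(t-\tau,x)). \tag{1.3}$$

Two methods are commonly used in the absence of (P2). Squeezing the system between monotone ones gives spreading speeds [9, 14]. Comparison with an interval map that has no two-cycle gives convergence to a constant state [17]. Yi and Zhao, who had removed (P1) for monotone systems in [18], combined these methods in [19] for systems with a homogeneous limit at each spatial infinity. Their results describe solutions far from the region where the habitat varies. To include that region, they assume that a globally attractive steady state exists (hypothesis (GAS) in [19, Theorem 3.8]). For (1.3), they verify this when $f$ is nondecreasing and subhomogeneous in $u$.

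Neither method identifies a nonconstant limit. Nor can one expect a single limit in general. Even monotone equations can have a continuum of forced waves [2] and infinite-dimensional families of entire solutions [7, 8]. The natural question is therefore: *when does a non-monotone system have the same waves, entire solutions and stability properties as a monotone one?*

We answer this question for systems of KPP type, without assuming that limiting systems exist.

1. Every such system has a *monotone model* and a canonical map $\pi$ from its entire solutions to those of the model. Under mild compactness, $\pi$ is onto, however strong the non-monotonicity (Theorem 3.1).
2. If $f$ contracts a metric $du/\varphi(u)$ with $\varphi$ concave, then $\pi$ is bijective. Moreover, two solutions with comparable data approach each other wherever their monotone envelopes do (Theorems 3.2 and 4.1).
3. This condition gives the exact reproduction ratio at which bijectivity in all habitats is lost (Theorem 3.4). The absence of two-cycles is not sufficient (Remark 3.1). For both functions in (1.2), however, the critical ratio is the period-doubling value (Proposition 5.1).

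In particular, (GAS) holds for these two functions up to the optimal ratio. Unlike [19], we require the KPP bound throughout the habitat, and not only at infinity.

For Nicholson's function, global attractivity up to $e^2$ is known for the local equation with constant coefficients under Dirichlet [12] and Neumann [20] conditions. Criteria for patch systems and for the nonlocal Dirichlet problem appear in [5] and [21]. The choice $\varphi(u)=u$ gives Thompson's part metric [15], which has recently been used without monotonicity in [13, 22]. For Nicholson's function this choice works only for $P\le2e$. State-dependent contraction metrics are familiar in control theory [6]. Here concavity is what makes the metric compatible with every dispersal mechanism.

The construction of $\pi$ is related in spirit to Dynkin's traces [4] and to Zlatoš's construction of fronts from the linearization [23]. Theorem 3.3 adapts the uniqueness argument of Diekmann and Kaper [3], and the proof of sharpness follows the idea of Barabanov's extremal norms [1].

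Section 2 contains the assumptions and the basic estimates. In Section 3 we prove the main theorems for maps, and in Section 4 we transfer them to continuous time. Section 5 treats the functions (1.2), equation (1.3), and a Dirichlet problem.

## 2 Preliminaries

Let $E$ be a measurable space and $K$ a sub-Markov kernel on it:
$$K[v](z)=\int_EK(z,dy)\,v(y),\qquad K(z,E)\le1 .$$
Fix $M,q>0$ and a bounded measurable function $a\ge0$, and put $L[v]=K[av]$. Let $X$ be the set of measurable functions $E\to[0,M]$. To accommodate initial data, we allow a measurable set $E_0\subset E$, possibly empty, on which $K(z,\cdot)=\delta_z$ and $a=1$. Put $\gamma=\mathbf 1_{E\setminus E_0}$.

Limits are pointwise unless stated otherwise. We write $u\asymp v$ if $\Lambda^{-1}v\le u\le\Lambda v$ for some constant $\Lambda$. We study maps $Q:X\to X$ that satisfy the following assumption.

**(KPP)** There exist $0<\alpha\le\beta$ such that
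$$K[aue^{-\beta\gamma u^q}]\le Q[u]\le K[aue^{-\alpha\gamma u^q}],\qquad\forall u\in X.$$

A point of $E$ may include a time. For a recursion $u_{n+1}=K_0[f(\cdot,u_n)]$ on a space $\Omega$, take $E=\mathbb Z\times\Omega$ and $K((n,x),\cdot)=\delta_{n-1}\otimes K_0(x,\cdot)$. Then the set $\operatorname{Fix}Q$ of fixed points of $Q[u]=K[f(\cdot,u)]$ consists of all entire orbits. Thus results on fixed points are also results on dynamics.

Fix $\nu>0$ with $\nu M\ge\sup a$. The *monotone model* of $Q$ is the Beverton–Holt map
$$B[u]=K[b(\cdot,u)],\qquad b(z,u)=\frac{a(z)u}{(1+\gamma(z)(\nu u)^q)^{1/q}} .$$
The function $b(z,\cdot)$ is nondecreasing and concave on $\mathbb R_+$, and $B$ maps $X$ into $X$. After adjusting $\alpha$ and $\beta$, we may assume that all maps under discussion, including $B$, satisfy (KPP) with the same constants.

Our substitute for monotonicity is the following concave metric condition.

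**(CM)** $Q[u]=K[f(\cdot,u)]$, where $f:E\times[0,M]\to[0,M]$ is measurable, is $C^1$ in $u$, and satisfies $aue^{-\beta\gamma u^q}\le f\le aue^{-\alpha\gamma u^q}$. Moreover,
$$|\partial_uf(z,u)|\,\varphi(u)\le(1-\gamma(z)\eta(u))\,\varphi(f(z,u)) \tag{2.1}$$
for continuous functions $\varphi,\eta$ on $[0,M]$ such that

- $\varphi$ is concave, $\varphi(u)=u$ near $0$, and $\varphi(M)>0$;
- $0\le\eta\le1$, $\liminf_{u\to0}u^{-q}\eta(u)>0$, and $\eta$ does not vanish identically on any interval.

This is a condition on $f$ alone. If $f$ satisfies it, so does $\kappa(z)f$ for any measurable $\kappa:E\to[0,1]$ equal to $1$ on $E_0$, because $\varphi(\kappa s)\ge\kappa\varphi(s)$. The function $b$ satisfies (CM) with $\varphi(u)=u$ and $\eta(u)=(\nu u)^q/(1+(\nu u)^q)$.

For $w\in X$ and $\lambda>0$, define
$$N_{w,\lambda}[v]=K[ae^{-\lambda\gamma w^q}v],\qquad r_w=K[a\gamma w^{1+q}].$$
We write $u\sim v$ if $u\asymp v$ and $N_{u,\lambda}^n|u-v|\to0$ as $n\to\infty$ for some $\lambda$. Note that
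$$N_{w,\Lambda^q\lambda}\le N_{u,\lambda}\quad\text{if }u\le\Lambda w. \tag{2.2}$$
Hence the subscript $u$ in this definition may be replaced by any $w\asymp u$, and $\sim$ is an equivalence relation. Informally, equivalent functions have the same initial data and the same leading edges.

**Lemma 2.1.** *Let $Q,Q'$ satisfy (KPP), and let $\Lambda\ge\Lambda_0:=(\beta/\alpha)^{1/q}e^{\beta M^q}$. If $u,v\in X$ and $u\le\Lambda v$, then $Q[u]\le\Lambda Q'[v]$.*

*Proof.* It suffices to check that $ue^{-\alpha\gamma u^q}\le\Lambda ve^{-\beta\gamma v^q}$. This is clear where $\alpha u^q\ge\beta v^q$. Elsewhere, $u\le(\beta/\alpha)^{1/q}v\le\Lambda_0ve^{-\beta v^q}$. ∎

**Lemma 2.2.** *Let $Q,Q'$ satisfy (KPP), and let $w\in\operatorname{Fix}Q'$. There is a bounded $H\ge0$ with $N_{w,2\beta}^nH\to0$ such that $Q$ maps the order interval*
$$I_w=\{u\in X:\ \Lambda_0^{-1}w\le u\le\Lambda_0w,\ |u-w|\le H\}$$
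*into itself. In particular, $w\in I_w$, and $u\sim w$ for all $u\in I_w$.*

*Proof.* Let $u\le\Lambda w$ and $\lambda>0$. By (KPP), both $|Q[u]-Lu|$ and $|w-Lw|$ are bounded by a multiple of $r_w$. So is $(L-N_{w,\lambda})|u-w|$. Therefore
$$|Q[u]-w|\le N_{w,\lambda}|u-w|+C(\Lambda,\lambda)\,r_w. \tag{2.3}$$
Put $N=N_{w,2\beta}$. The lower bound in (KPP) gives
$$w-Nw\ge K[aw(e^{-\beta\gamma w^q}-e^{-2\beta\gamma w^q})]\ge\beta e^{-2\beta M^q}r_w.$$
Thus $N^nw$ decreases to a function $w_\infty=Nw_\infty$. For $H=C_1(w-w_\infty)$ with $C_1$ large, we have $N^nH\to0$ and $NH+C(\Lambda_0,2\beta)r_w\le H$. The invariance of $I_w$ follows from (2.3) and Lemma 2.1. ∎

The next lemma is the main estimate. Up to a small relative error, the difference of two orbits obeys the linearized equation with an arbitrarily strong absorption.

**Lemma 2.3.** *Let $Q$ satisfy (CM). For any $\Lambda\ge1$ and $\lambda,\varepsilon>0$ there is a constant $C$, independent of $K$, with the following property. If $u,v,w\in X$ and $\Lambda^{-1}w\le Q^j[u],Q^j[v]\le\Lambda w$ for all $j\ge0$, then*
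$$|Q^n[u]-Q^n[v]|\le\varepsilon w+C\,N_{w,\lambda}^n|u-v|,\qquad\forall n\ge0. \tag{2.4}$$

*Proof.* Put $\delta=\varepsilon/(2\Lambda)$ and $c_0=\varphi(M)/M$, so that $c_0s\le\varphi(s)\le s$. For numbers $u,v\in(0,M]$, and $p\ge1$ to be chosen, define
$$\rho(u,v)=\Big|\int_u^v\frac{ds}{\varphi(s)}\Big|,\qquad \psi(u,v)=\Big(\int_0^1\frac{d\theta}{\varphi(\theta u+(1-\theta)v)}\Big)^{-1},\qquad J=\psi\,(\rho-\delta)_+^p .$$
Set $J(0,0)=0$. Then $|u-v|=\psi\rho$ and $c_0\min\{u,v\}\le\psi\le\max\{u,v\}$.

*Step 1: dispersal does not increase $J$.* The harmonic mean is a concave nondecreasing functional of positive functions. Since $\varphi$ is concave, so is $\psi$. The function
$$(x,y)\mapsto y(x/y-\delta)_+^p=(x-\delta y)_+^p\,y^{1-p}$$
is convex, being the perspective of a convex function. It is nondecreasing in $x$ and nonincreasing in $y$. Substituting $x=|u-v|$ and $y=\psi$, we see that $J$ is jointly convex. It is also continuous at the origin within any sector where $u\asymp v$. Jensen's inequality, with the missing mass placed at the origin, gives
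$$J(KU,KV)\le K[J(U,V)]\qquad\text{for }U,V\in X,\ U\asymp V. \tag{2.5}$$

*Step 2: reproduction.* We claim that, for $p$ large and all numbers $u,v\in[0,M]\cap[w/\Lambda,\Lambda w]$,
$$J(f(z,u),f(z,v))\le a(z)e^{-\lambda\gamma(z)w^q}J(u,v). \tag{2.6}$$
This is trivial if $z\in E_0$, $a(z)=0$ or $w=0$. Otherwise let $u\le v$, and denote by $\psi',\rho'$ the values of $\psi,\rho$ at $(f(z,u),f(z,v))$.

Let $\psi_0$ be the function $\psi$ associated with $\varphi(s)=s$. It is homogeneous of degree one and nondecreasing in each variable. Since $se^{-Cs^q}\le\varphi(s)\le s$ and $f(z,s)\le a(z)s$, we have
$$\psi'\le a(z)\psi_0(u,v)\le a(z)e^{C_1w^q}\psi(u,v).$$
By (2.1), $\rho'\le\rho-\int_u^v\eta/\varphi$. If $\rho\le\delta$, both sides of (2.6) therefore vanish.

If $\rho>\delta$, then $v-u=\psi\rho\ge\delta_1v$, where $\delta_1=\min\{\frac12,\delta c_0\Lambda^{-2}\}$. The function
$$v\mapsto v^{-q}\int_{(1-\delta_1)v}^v\frac{\eta(s)}{\varphi(s)}\,ds$$
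is continuous and positive on $(0,M]$, and has a positive lower limit at $0$. Hence $\rho'\le\rho-c_1w^q$ with $c_1>0$. Since $\rho\le D:=1+2c_0^{-1}\log\Lambda$, we obtain
$$(\rho'-\delta)_+\le(\rho-\delta)e^{-c_1w^q/D}.$$
Thus (2.6) holds once $pc_1/D\ge C_1+\lambda$.

*Step 3: conclusion.* By (2.5), (2.6) and induction,
$$J(Q^n[u],Q^n[v])\le N_{w,\lambda}^nJ(u,v).$$
For arguments in $[w/\Lambda,\Lambda w]$ we have $J\le D^{p-1}|u-v|$. Distinguishing $\rho\le2\delta$ from $\rho>2\delta$, we also have
$$|u-v|\le2\delta\psi+D\delta^{-p}J\le\varepsilon w+D\delta^{-p}J.$$
These inequalities give (2.4). ∎

**Proposition 2.1.** *Let $Q$ satisfy (CM), let $Q'$ satisfy (KPP), and let $w\in\operatorname{Fix}Q'$. Then $Q^n[w]$ converges to an element of $I_w$, and this limit is the only fixed point of $Q$ equivalent to $w$.*

*Proof.* All iterates $Q^j[w]$ lie in $I_w$. By Lemma 2.3,
$$|Q^{n+j}[w]-Q^n[w]|\le\varepsilon w+C_\varepsilon N_{w,2\beta}^nH,\qquad\forall n,j\ge0.$$
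So the iterates are pointwise Cauchy. Their limit lies in $I_w$ and is fixed by dominated convergence. If $u,u'\in\operatorname{Fix}Q$ are both equivalent to $w$, then (2.4) with $\lambda$ large and $n\to\infty$ gives $|u-u'|\le\varepsilon w$ for every $\varepsilon>0$. ∎

## 3 Discrete-time systems

### 3.1 The correspondence with the monotone model

The first theorem places no restriction on the non-monotonicity of $Q$.

**Theorem 3.1.** *Let $Q$ satisfy (KPP). Then*
$$\pi(u):=\lim_{n\to\infty}B^n[u]$$
*exists for every $u\in\operatorname{Fix}Q$, and the following hold.*

*(i) $\pi(u)$ is the only fixed point of $B$ equivalent to $u$, and $\Lambda_0^{-1}u\le\pi(u)\le\Lambda_0u$.*

*(ii) Let $T:E\to E$ be measurable, preserve $a$ and $\gamma$, and satisfy $K[v\circ T]=K[v]\circ T$ for all $v\in X$. Then $\pi(u\circ T)=\pi(u)\circ T$ whenever $u,u\circ T\in\operatorname{Fix}Q$.*

*(iii) The map $\pi:\operatorname{Fix}Q\to\operatorname{Fix}B$ is onto in each of the following cases:*

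- *(a) $Q$ has a fixed point in every nonempty order interval that it maps into itself;*
- *(b) $Q[u]=K[f(\cdot,u)]$, where $f$ is measurable, continuous in $u$ and $[0,M]$-valued, and all $K(z,\cdot)$ are absolutely continuous with respect to a $\sigma$-finite measure $m$ with $L^1(m)$ separable.*

*Proof.* The existence of the limit and (i) follow from Proposition 2.1, with $(B,Q)$ in place of $(Q,Q')$. Statement (ii) follows from $B[u\circ T]=B[u]\circ T$.

For (iii), let $V\in\operatorname{Fix}B$. By (i), it suffices to find a fixed point of $Q$ in the invariant interval $I_V$. This is immediate in case (a). In case (b), consider
$$\mathcal D=\{F\in L^\infty(m):\ 0\le F\le M,\ KF\in I_V\}.$$
This set contains $b(\cdot,V)$. It is convex, and it is compact and metrizable in the weak* topology, since $F\mapsto KF(z)$ is weak* continuous for each $z$. The map $F\mapsto f(\cdot,KF)$ sends $\mathcal D$ into itself and is weak* continuous by dominated convergence. The Schauder–Tychonoff theorem gives a fixed point $F$, and $KF\in I_V\cap\operatorname{Fix}Q$. ∎

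**Theorem 3.2.** *Let $Q$ satisfy (CM).*

*(i) $\pi:\operatorname{Fix}Q\to\operatorname{Fix}B$ is bijective, and $\pi^{-1}(V)=\lim_{n\to\infty}Q^n[V]$.*

*(ii) If $E_0=\emptyset$, then $Q$ has at most one fixed point with positive infimum.*

*(iii) For any $\varepsilon>0$ and $\Lambda\ge1$ there is a constant $C$, independent of $K$, with the following property. If $u,v\in\operatorname{Fix}Q$, $V_\pm\in\operatorname{Fix}B$ and $V_-\le\pi(u),\pi(v)\le V_+\le\Lambda V_-$, then*
$$|u-v|\le\varepsilon V_-+C(V_+-V_-).$$

*Proof.* Statement (i) is Proposition 2.1 with $Q'=B$.

For (ii), let $u,v$ be fixed points with positive infima. For $\lambda$ large, $N_{u,\lambda}1\le\frac12$. Hence $u\sim v$, and $u=v$ by Proposition 2.1.

For (iii), let $N=N_{V_-,\lambda}$, where
$$\lambda=\max\{2\beta(\Lambda_0\Lambda)^q,\ (1+1/q)(\nu\Lambda)^q\}.$$
Since $\partial_sb(z,s)=a(1+\gamma(\nu s)^q)^{-1-1/q}$, we have $N[V_+-V_-]\le V_+-V_-$. Since $\pi(u)\in I_u$, (2.2) gives $N^n|u-\pi(u)|\to0$, and likewise for $v$. Now
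$$|u-v|\le|u-\pi(u)|+|v-\pi(v)|+(V_+-V_-),$$
so $\limsup_nN^n|u-v|\le V_+-V_-$. Apply Lemma 2.3 with $w=V_-$ and let $n\to\infty$. ∎

Part of the correspondence remains bijective without (CM). The Lipschitz condition below holds for Nicholson's function for every $P$.

**Theorem 3.3.** *Let $Q$ satisfy (KPP) and $|Q[u]-Q[v]|\le L|u-v|$ on $X$. Suppose that $V\in\operatorname{Fix}B$ and $V\le U$ for a finite measurable function $U$ with $LU\le U$. Then $\pi^{-1}(V)$ has exactly one element.*

*Proof.* By (KPP), $LV-V\ge c_1r_V$ with $c_1>0$. Thus $U-V\ge L[U-V]+c_1r_V$. It follows that $\Phi:=\sum_{j\ge0}L^jr_V$ is finite and that $L^n\Phi\to0$.

By (2.3) and induction, $|Q^j[V]-V|\le C\Phi$. Hence $|Q^{n+j}[V]-Q^n[V]|\le CL^n\Phi$, and $Q^n[V]$ converges to a fixed point in $I_V$. If $u$ is any fixed point equivalent to $V$, iterating (2.3) with $\lambda$ large gives $|u-V|\le C'\Phi$. Therefore $|u-Q^n[V]|\le C'L^n\Phi\to0$. ∎

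### 3.2 The critical reproduction ratio

We now show that (CM) is the right condition. Consider birth functions $p(z)g(u)$, and put $\sigma(u)=1-ug'(u)/g(u)$. We assume the following.

**(G)** $g\in C^1(\mathbb R_+)$, $g(0)=0$, $g'(0)=1$, and $g(u)/u\to0$ as $u\to\infty$. Both $g$ and $\sigma$ are positive on $(0,\infty)$, $\sigma(u)\asymp u^q$ near $0$, and $\sigma$ is not identically $2$ on any interval.

Then $g(u)/u$ is strictly decreasing, and $-\log(g(u)/u)\asymp u^q$ on bounded intervals. For $P>1$, let $u_P$ be the positive fixed point of $Pg$, and let $M_P=\max_{[0,u_P]}Pg$. Then $[0,M_P]$ is the smallest interval $[0,M]$, $M>0$, that $Pg$ maps into itself.

Call $P>1$ *admissible* if there is a concave $\varphi\ge0$ on $[0,M_P]$ such that, for some $C$,
$$0<\varphi(u)\le Cu,\qquad P|g'(u)|\,\varphi(u)\le\varphi(Pg(u)),\qquad\forall u\in(0,M_P). \tag{3.1}$$
With $\chi(u)=\varphi(u)/u$, the last inequality reads $|1-\sigma(u)|\chi(u)\le\chi(Pg(u))$. Values of $P$ near $1$ are admissible, with $\varphi(u)=u$. Let $P^*(g)\in(1,\infty]$ be the supremum of the admissible values.

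**Theorem 3.4.** *Let (G) hold.*

*(i) If $1<P<P^*(g)$, then $Pg$ satisfies (CM) on $[0,M_P]$. Hence Theorem 3.2 applies to every kernel $K$ and every birth function $p(z)g(u)$ with $0\le p\le P$.*

*(ii) If $P>P^*(g)$, there is an irreducible nonnegative matrix $(k_{ij})$ with row sums at most $1$ such that*
$$u_i=\sum_jk_{ij}Pg(u_j) \tag{3.2}$$
*has at least two positive solutions. For this system, $\pi$ is not injective.*

*Proof.* (i) Choose an admissible $P_1>P$, with corresponding $\chi$ normalized by $\chi(0+)=1$. By concavity, $\chi$ is nonincreasing, and $1$ is the only value that it can take twice. Put $G=P_1g$ and $\kappa=P/P_1$, and fix $\theta\in(\kappa,1)$. Since $M_P\le\kappa M_{P_1}$, for $u\in(0,M_P]$ we have
$$|1-\sigma(u)|\,\chi(u/\theta)\le|1-\sigma(u)|\,\chi(u)\le\chi(G(u))\le\chi(Pg(u)/\theta). \tag{3.3}$$
Define $\tilde\chi(u)=\min\{1,\chi(u/\theta)/\chi_0\}$, where $\chi_0$ is chosen as follows.

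*Case 1: $\chi=1$ near $0$.* Take $\chi_0=1$. Suppose that equality holds throughout (3.3). The last equality forces the common value to be $1$. The first then forces $\chi(u)=1$. Hence $\sigma(u)=2$.

*Case 2: $\chi$ is strictly decreasing.* The last inequality in (3.3) is then strict. On $\{u\le M_P:\sigma(u)\ge2\}$, the function $G$ is bounded away from $0$. So we can choose $\chi_0<1$ with $\chi\circ G<\chi_0$ on this set. Then $|1-\sigma|\tilde\chi<1$ on this set by (3.3), and off this set because $0<\sigma<2$.

In both cases $\tilde\chi=1$ near $0$, and
$$|1-\sigma(u)|\,\tilde\chi(u)\le\tilde\chi(Pg(u)),$$
with equality possible only where $\sigma=2$. Thus (CM) holds with the concave function $u\tilde\chi(u)$ and with $\eta=1-|1-\sigma|\tilde\chi/\tilde\chi(Pg)$, which equals $\sigma$ near $0$.

(ii) Suppose that no such matrix exists. We prove that $P$ is admissible, which contradicts $P>P^*(g)$. Write $G=Pg$ and $M=M_P$. Let $\mathcal C$ be the smallest family of functions on $[0,M]$ that contains every finite sum
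$$\sum_ik_i\,G\circ F_i,\qquad F_i\in\mathcal C\cup\{\mathrm{id}\},\quad k_i>0,\quad\sum_ik_i\le1 .$$
It is closed under composition and under positive combinations of total weight at most $1$.

*Step 1.* Represent $F\in\mathcal C$ by its expression tree. Take one patch for each vertex that is not a leaf, and identify all the leaves $\mathrm{id}$ with the root. This gives an irreducible system (3.2), and each positive fixed point of $F$ gives a positive solution with that value at the root. Hence $F$ has at most one fixed point in $(0,M]$.

It follows that
$$F\in\mathcal C,\quad F(x)=x\in(0,M)\quad\Longrightarrow\quad|F'(x)|\le1. \tag{3.4}$$
Indeed, otherwise $(F\circ F)'(x)>1$. Since $F\circ F(M)\le M$, the map $F\circ F$ would have a second fixed point in $(x,M]$.

*Step 2.* Fix $x_0\in(0,M)$ so small that $\sigma<\frac12$ and $G(u)\ge\frac{P+1}2u$ on $(0,x_0]$. There are points $x_n\in(0,x_0)$, $n\ge1$, with $G(x_n)=x_{n-1}$, and they tend to $0$ geometrically. Hence
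$$c_1:=\prod_{n\ge1}(1-\sigma(x_n))>0.$$
Given $F\in\mathcal C$, choose $n\ge1$ with $\theta:=x_n/F(x_0)\le1$. The function $G^n\circ(\theta F)\in\mathcal C$ fixes $x_0$, where its derivative is
$$\frac{x_0F'(x_0)}{F(x_0)}\prod_{j=1}^n(1-\sigma(x_j)).$$
By (3.4), $|x_0F'(x_0)|\le F(x_0)/c_1$.

*Step 3.* The set
$$\mathcal S=\{(F(x_0),x_0F'(x_0)):F\in\mathcal C\}\cup\{(0,0)\}$$
is convex, lies in $\{(u,w):|w|\le u/c_1\}$, and is mapped into itself by $(u,w)\mapsto(G(u),G'(u)w)$. It has interior points, because for small $\theta$ the functions $G$ and $G\circ(\theta G)$ give different ratios $w/u$. Its projection on the $u$-axis is mapped into itself by $G$, so the closure of this projection is $[0,M]$.

Let $\varphi(u)$ be the length of the vertical section of $\mathcal S$ over $u$, and $0$ if the section is empty. Then $\varphi$ is concave, and $0<\varphi(u)\le2u/c_1$ on $(0,M)$. The invariance of $\mathcal S$ gives $|G'|\varphi\le\varphi\circ G$. So $P$ is admissible.

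Finally, any two positive solutions of (3.2) are equivalent, as in the proof of Theorem 3.2(ii). They therefore have the same image under $\pi$. ∎

Theorem 3.4 does not decide the value $P=P^*(g)$ in general. For the functions (1.2), it is settled in Section 5.1.

**Remark 3.1.** In a heterogeneous habitat, the absence of two-cycles does not imply uniqueness. Let $G_0(u)=\min\{4u,(7-3u)/4\}$ on $[0,\frac32]$. The map $\frac49G_0\circ G_0$ fixes $\frac13$ with slope $-\frac43$. Approximate $G_0$, uniformly and in $C^1$ away from the corner, by a smooth $G$ with $G(0)=0$, $G''<0$ and $G'>-1$. No map $\kappa G$ with $0\le\kappa\le1$ has a two-cycle, since a two-cycle requires a chord of slope $-1$. Yet (3.4) fails for $\theta G\circ G$ with some $\theta$ near $\frac49$. So a system with four patches has several positive steady states.

## 4 Continuous-time systems

Let $\Omega$ be a separable metric space, $S(t)$ a measurable semigroup of sub-Markov kernels on $\Omega$, and $\Gamma$ a sub-Markov kernel. For $\mu,\tau>0$, consider
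$$v(t)=e^{-\mu t}S(t)v_0(0)+\mu\int_0^te^{-\mu s}S(s)\Gamma[f(\cdot,v(t-s-\tau))]\,ds,\qquad t>0, \tag{4.1}$$
with $v=v_0$ on $[-\tau,0]\times\Omega$. This includes diffusion with drift and boundary conditions, nonlocal dispersal, lattices, and nonlocal births. We assume the following.

**(B)** The functions $f:\Omega\times\mathbb R_+\to[0,M]$ and $a:\Omega\to(0,\infty)$ are continuous, and $a$ is bounded. For every $M'>0$ there are $\alpha,\beta>0$ such that $aue^{-\beta u^q}\le f\le aue^{-\alpha u^q}$ for $u\le M'$.

For bounded $v_0\ge0$, the method of steps gives a unique bounded solution $v(\cdot\,;v_0)$. We write $\hat v(\cdot\,;v_0)$ for the solution of the monotone model, in which $b$ replaces $f$. Entire solutions are understood to be bounded and nonnegative. They solve
$$v(t)=\mu\int_0^\infty e^{-\mu s}S(s)\Gamma[f(\cdot,v(t-s-\tau))]\,ds,\qquad t\in\mathbb R, \tag{4.2}$$
and so take values in $[0,M]$. Put
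$$K_0=\mu\int_0^\infty e^{-\mu s}S(s)\Gamma\,ds,\qquad L_0[w]=K_0[aw],\qquad B_0[w]=K_0[b(\cdot,w)].$$

**Theorem 4.1.** *Let (B) hold.*

*(i) The map $\pi$ sends entire solutions of (4.1) to entire solutions of the monotone model, and steady states to steady states. It commutes with time translations, and $\pi(v)\asymp v$. Both maps are onto if the kernels $S(s)\Gamma$, $s>0$, have densities with respect to one $\sigma$-finite measure.*

*(ii) If $f$ satisfies (CM) on $[0,M]$, both maps are bijective, and at most one entire solution has positive infimum.*

*(iii) We always have $v(\cdot\,;v_0)\asymp\hat v(\cdot\,;v_0)$. Under (CM), let $v_0\asymp w_0$ take values in $[0,M]$. Then for every $\varepsilon>0$ there is $C$ such that, for all $t$ and $x$,*
$$|v(\cdot\,;v_0)-v(\cdot\,;w_0)|\le\varepsilon\,\hat v(\cdot\,;v_0\wedge w_0)+C\big[\hat v(\cdot\,;v_0\vee w_0)-\hat v(\cdot\,;v_0\wedge w_0)\big].$$

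*Proof.* For (i) and (ii), apply Theorems 3.1 and 3.2 twice: on $E=\mathbb R\times\Omega$ with the kernel in (4.2), and on $E=\Omega$ with $K_0$. The two maps $\pi$ agree on steady states.

For (iii), let $E$ be the disjoint union of $[-\tau,\infty)\times\Omega$ and a second copy $E_0$ of $[-\tau,0]\times\Omega$. Put $f(z,u)=u$ on $E_0$. For $t\le0$, let $K((t,x),\cdot)$ be the unit mass at the copy of $(t,x)$. For $t>0$, define $K$ by (4.1), with the first term acting on $E_0$. Then $K$ is sub-Markov, and the fixed points of $Q$ are the solutions of (4.1), with the data stored on $E_0$.

Since $B$ does not change values on $E_0$, we have $\pi(v(\cdot\,;v_0))=\hat v(\cdot\,;v_0)$. The first assertion follows from Theorem 3.1(i), after enlarging $M$ if necessary. The second is Theorem 3.2(iii), since the model is monotone and subhomogeneous. ∎

The following lemma identifies limits in the applications.

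**Lemma 4.1.** *Let $V$ be a steady state of the monotone model such that $V\le V'$ for every steady state $V'\asymp V$ of the model. Then $V$ is the only entire solution of the model comparable to $V$.*

*Proof.* For $0<s<1$, the sequence $B_0^n[sV]$ increases to a steady state between $sV$ and $V$, hence to $V$. The map $s\mapsto B_0^n[sV]$ is concave. So for $s>1$,
$$0\le B_0^n[sV]-V\le2(s-1)\big(V-B_0^n[V/2]\big)\to0.$$
An entire solution between $V/s$ and $sV$ lies between $B_0^n[V/s]$ and $B_0^n[sV]$ for every $n$. ∎

## 5 Applications

### 5.1 The Nicholson and Mackey–Glass functions

**Proposition 5.1.** *For $g(u)=ue^{-u}$, we have $P^*=e^2$. For $g(u)=u/(1+u^q)$, we have $P^*=q/(q-2)$ if $q>2$, and $P^*=\infty$ if $1<q\le2$. When $P^*$ is finite, $P^*g$ satisfies (CM) on $[0,\max P^*g]$.*

*Proof.* If $P$ exceeds the stated finite value, then $Pg'(u_P)<-1$. As in the proof of (3.4), a system with two patches then has several positive steady states. By Theorem 3.4(i), $P^*$ is at most the stated value. For the Mackey–Glass function with $q\le2$, we have $0<\sigma<2$, so $\varphi(u)=u$ works for every $P$.

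It remains to verify (CM) at the stated finite values. In each case we prove $|G'|\varphi<\varphi\circ G$ on $(0,M]$ except at one point. This suffices, because near $0$ the resulting $\eta$ equals $\sigma$.

*Nicholson's function.* Let $G(u)=ue^{2-u}$, $M=e$ and $\varphi(u)=\min\{u,1.3\}$. On $(0,1]$ we have $G'\varphi=(1-u)G<G$, and
$$(1-u)G(u)\le(\sqrt5-2)e^{(1+\sqrt5)/2}<1.2.$$
On $[1,e]$ we have $G\ge e^{3-e}>1.3$ and $|G'(u)|=(u-1)e^{2-u}\le1$, with equality only at $u=2$.

*The Mackey–Glass function.* Put $m=q-2>0$ and $y=u^q$. After rescaling $u$,
$$G(u)=\frac{qu}{m+2y},\qquad\sigma(u)=\frac{2qy}{m+2y},\qquad M=\max G.$$
Define
$$Y(u)=1-m+\frac mu,\qquad\theta=1+\frac m{2q},\qquad\chi=\min\{1,Y/\theta\}.$$
Then $\varphi=u\chi$ is a minimum of two affine functions, and equals $u$ near $0$. We claim:

- (a) $\theta(1-\sigma(u))<Y(G(u))$ if $0<\sigma(u)\le1$;
- (b) $(\sigma(u)-1)Y(u)<Y(G(u))$ if $u\ne1$;
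- (c) $(\sigma(u)-1)Y(u)<\theta$ if $u>1$.

At $\sigma=1$, (a) gives $Y(M)>0$, so $\varphi(M)>0$. Since $\sigma(u)<2$ for $u<1$, the three claims give $|1-\sigma|\chi<\chi\circ G$ for $u\ne1$, as required.

Claim (a) is equivalent to
$$Z:=q(1/G-1)+q\theta\sigma/m>\tfrac12.$$
Put $s=m/q\in(0,1)$, and note that
$$G^q=\frac\sigma2\Big(\frac{q-\sigma}m\Big)^{q-1}\le\frac\sigma2\,s^{1-q}e^{-(q-1)\sigma/q}.$$
Let $A=\theta/s+(q-1)/q=(2+2s+s^2)/(2s)$. Using $1/G-1\ge-\log G$ and $A\sigma-\log\sigma\ge1+\log A$, we get
$$Z\ge A\sigma-\log\sigma+\log2+(q-1)\log s\ge1+\log(2+2s+s^2)+m\log s.$$
Now $m=2s/(1-s)$ and $\log(1/s)\le(1-s)/\sqrt s$, so $m\log s\ge-2\sqrt s$. The function $\log(2+2s+s^2)-2\sqrt s$ decreases on $(0,1]$. Hence $Z\ge\log5-1>\frac12$.

For (b), direct expansion gives
$$Y(G(u))-(\sigma-1)Y(u)=\frac{2m(y-1)\,[\,2(y-1)+q(q-3)(u-1)\,]}{qu(m+2y)}.$$
This is positive for $u\ne1$, since $(y-1)/(u-1)>1$ and $q(q-3)>-2$.

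For (c), put $r=1-1/u$ and $\delta=(1-r)^q-1+qr\ge0$. Then $Y=1-mr$ and
$$2q/\sigma=2+m(1-r)^q=qY+m\delta\le q.$$
Thus $\sigma Y\le2-2m\delta/q$, and
$$(\sigma-1)Y\le1+m\Big[\frac2q\big(1-(1-r)^q\big)-r\Big].$$
The bracket is largest where $(1-r)^{q-1}=\frac12$. There it equals $(1-(q-1)r)/q$, which is less than $1/(2q)$ by Bernoulli's inequality. ∎

Consequently, for continuous $p>0$, both (B) and (CM) hold for
$$f=p(x)ue^{-u}\ \text{ with }p\le e^2,\qquad f=\frac{p(x)u}{1+u^q}\ \text{ with }q>2,\ p\le\frac q{q-2}. \tag{5.1}$$

### 5.2 Forced waves in a shifting habitat

In the frame $v(t,x)=u(t,x+ct)$, equation (1.3) takes the form (4.1). Here $S(t)$ is generated by $d\partial_x^2+c\partial_x$, $\Gamma w=w(\cdot+c\tau)$, and $f$ and $a$ are translated by $c\tau$. Forced waves $W(x-ct)$ are steady states in this frame, and $K_0$ is convolution with a positive continuous probability density. Define
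$$R_0=\sup\{\theta\ge0:\ L_0\zeta\ge\theta\zeta\ \text{ for some }\zeta\in C_c(\mathbb R),\ \zeta\ge0,\ \zeta\not\equiv0\}.$$
Initial data are bounded, continuous and nonnegative. By parabolic estimates, solutions are uniformly continuous for $t\ge1$. Let $\omega(v_0)$ be the set of locally uniform limits of $v(t_n+\cdot\,;v_0)$ with $t_n\to\infty$. It consists of entire solutions.

If $a$ has limits $a_\pm>1$ at $\pm\infty$, put $c^*(\pm\infty)=\inf_{\lambda>0}s_\pm(\lambda)/\lambda$, where $s_\pm(\lambda)$ is the real root of $s=d\lambda^2-\mu+\mu a_\pm e^{-s\tau}$.

**Theorem 5.1.** *Let (B) hold, and let $\tau>0$ and $c\in\mathbb R$ be arbitrary.*

*(i) The map $\pi$ sends the forced waves of (1.3) onto those of the monotone model. Under (CM), it is bijective.*

*(ii) If $R_0\le1$ and $v_0$ has compact support, then $v(t,\cdot)\to0$ locally uniformly.*

*(iii) If $R_0>1$, the monotone model has a least nonzero forced wave $V$, and $\omega(v_0)\subset\pi^{-1}(V)$ for every nonzero $v_0$ with compact support. Under (CM), $v(t,\cdot)$ converges locally uniformly to the forced wave $\pi^{-1}(V)$.*

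*(iv) Assume (CM), that $f(x,\cdot)\to f_\pm$ in $C^1[0,M]$ as $x\to\pm\infty$ with $f_\pm'(0)>1$, and that $0\le c<\min\{c^*(\infty),c^*(-\infty)\}$. Then (1.3) has exactly one nonzero forced wave $W$. For every nonzero initial function and every small $\varepsilon>0$,*
$$\lim_{t\to\infty}\ \sup\big\{|u(t,x)-W(x-ct)|:\ (-c^*(-\infty)+\varepsilon)t\le x\le(c^*(\infty)-\varepsilon)t\big\}=0. \tag{5.2}$$

*Proof.* Statement (i) is contained in Theorem 4.1.

(ii) Since $v\asymp\hat v$, it suffices to show that $V^*:=\limsup_{t\to\infty}\hat v(t,\cdot)$ vanishes. We argue as in criticality theory [11]. The kernel of $L_0$ is positive and continuous. Hence for each $r\ge1$ there is $\kappa_r>0$ such that every $\Phi\ge0$ with $\Phi\ge\frac12L_0\Phi$ satisfies
$$\inf_{[-r,r]}\Phi\ge\kappa_r\int_{-r}^r\Phi. \tag{5.3}$$

*Step 1: a positive supersolution.* Fix a nonzero $\zeta_0\in C_c(\mathbb R)$ with $\zeta_0\ge0$. For $\frac12\le\theta<1$, let $\Phi_\theta=\sum_{n\ge0}(\theta L_0)^n\zeta_0$. We claim that $\Phi_\theta$ is locally integrable.

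Otherwise $\Phi_\theta\equiv\infty$ by (5.3). Take cutoffs $\xi_j\in C_c(\mathbb R)$ with $0\le\xi_j\uparrow1$. The functions $\zeta_j=\sum_{n\le j}(\theta\xi_jL_0)^n\zeta_0$ lie in $C_c(\mathbb R)$ and increase to $\infty$. Given $0<\delta<1-\theta$, compactness yields $\zeta_0\le\delta\zeta_j$ for large $j$. Then
$$\theta L_0\zeta_j\ge\zeta_j-\zeta_0\ge(1-\delta)\zeta_j,$$
which contradicts $R_0\le1$.

Let $\Psi$ be the lower limit of $\Phi_\theta/\int_{-1}^1\Phi_\theta$ along a sequence $\theta\to1$. By Fatou's lemma and (5.3), $L_0\Psi\le\Psi$, and $\Psi$ is locally integrable and locally bounded away from $0$. The function $\Psi_1=L_0\Psi$ has the same properties, and
$$\Psi_1\ge e^{-\mu t}S(t)\Psi_1+\mu\int_0^te^{-\mu s}S(s)\Gamma[a\Psi_1]\,ds .$$
Since $v_0$ has compact support, the method of steps gives $\hat v\le C\Psi_1$.

*Step 2: extinction.* By Fatou's lemma, $V^*\le B_0[V^*]$. Suppose that $V^*\not\equiv0$. Then $V^*>0$ on a set of positive measure, so $h=L_0V^*-B_0[V^*]$ is positive and continuous. The function $Z=C\Psi_1-V^*\ge0$ satisfies $Z\ge L_0Z+h$. Hence $\sum_nL_0^nh\le Z<\infty$ almost everywhere.

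Put $A_T=\int_0^T\hat v\,dt$, with $A_T=0$ for $T\le0$. Integrating the equation for $\hat v$ gives $A_T\le K_0\zeta+L_0A_{T-\tau}$, where $\zeta$ is a bounded function with compact support determined by $v_0$. Since $\zeta\le C'ah$, we obtain
$$\int_0^\infty\hat v\,dt\le C'\sum_nL_0^nh<\infty\quad\text{almost everywhere}.$$
Uniform continuity now gives $V^*=0$ almost everywhere, a contradiction.

(iii) Choose $\zeta$ as in the definition of $R_0$, with a factor greater than $1$. Let $K_T$ be $K_0$ with the integral cut off at $s=T$. The function $L_0\zeta$ is bounded away from $0$ on the support of $\zeta$, and $K_T[a\zeta]\to L_0\zeta$ uniformly. So there are $T,\varepsilon_0>0$ and $\theta>1$ such that
$$B_0[\varepsilon\zeta]\ge K_T[b(\cdot,\varepsilon\zeta)]\ge\theta\varepsilon\zeta,\qquad0<\varepsilon\le\varepsilon_0. \tag{5.4}$$
A nonzero steady state of the model is positive and continuous, so it lies above some $\varepsilon\zeta$. By repeated use of (5.4), it lies above $\varepsilon_0\zeta$. Hence $V=\lim_nB_0^n[\varepsilon_0\zeta]$ is the least one.

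Since $v_0\le CV$ for some $C\ge1$, we have $\hat v\le CV$. Since $\hat v>0$ for $t>\tau$, we have $\hat v\ge\varepsilon\zeta$ on $[2\tau,3\tau+T]\times\mathbb R$ for some $\varepsilon\in(0,\varepsilon_0]$. By (5.4) and the method of steps, this bound persists for all later times.

Now let $w\in\omega(v_0)$. Theorem 4.1 gives $\varepsilon'\zeta\le\pi(w)\le C'V$ for some $\varepsilon'\in(0,\varepsilon_0]$. Then $\pi(w)\ge\lim_nB_0^n[\varepsilon'\zeta]\ge V$, and Lemma 4.1 yields $\pi(w)=V$. Under (CM), $\pi^{-1}(V)$ is a single steady state.

(iv) The function $b$ is nondecreasing and subhomogeneous, and satisfies the hypotheses of [19, Theorem 5.1(iii), (iv)]. That result states that the monotone model has a forced wave $V$ with positive limits at $\pm\infty$, and that its nonzero solutions satisfy (5.2) with $V$ in place of $W$. Let $W=\pi^{-1}(V)$. Then $\inf W>0$. By Theorem 4.1(iii), for large $t$ the solution $u$ is bounded away from $0$ in the region of (5.2) with $\varepsilon/2$ in place of $\varepsilon$.

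Take any sequence $(t_n,x_n)$ in the region of (5.2) with $t_n\to\infty$, and put $y_n=x_n-ct_n$. Along a subsequence, $v(t_n+\cdot,y_n+\cdot)$ and $W(y_n+\cdot)$ converge locally uniformly to entire solutions with positive infima. Their common birth function is a translate of $f$ or one of $f_\pm$, so it satisfies (CM). The two limits coincide by Theorem 4.1(ii). This proves (5.2), and applying (5.2) to a nonzero forced wave gives uniqueness. ∎

Statement (iv) establishes (GAS) and removes the monotonicity from [19, Theorem 5.1(iv)] for all birth functions satisfying (CM), including (5.1). Statements (i)–(iii) need no limiting systems. They therefore cover habitats that are favorable at both ends, at one end or at neither, as well as oscillating habitats.

### 5.3 A nonlocal Dirichlet problem

Let $\Omega$ be a bounded smooth domain, and consider
$$v_t=d\Delta v-\mu v+\mu\Gamma[f(\cdot,v(t-\tau))]\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega. \tag{5.5}$$
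Here $\Gamma$ is either the identity or a sub-Markov integral operator whose kernel is continuous on $\overline\Omega^{\,2}$ and positive on $\Omega^2$. By Hopf's lemma and the Krein–Rutman theorem, the spectral radius $R_0$ of $L_0$ on $C^1_0(\overline\Omega)$ has an eigenfunction $\zeta\asymp\operatorname{dist}(\cdot,\partial\Omega)$. Moreover, $K_0w\asymp\zeta$ for every bounded $w\ge0$ that is not zero almost everywhere. Initial data are continuous, nonnegative and zero on $\partial\Omega$.

**Theorem 5.2.** *Let (B) hold. If $R_0\le1$, every solution of (5.5) tends to $0$ uniformly. If $R_0>1$ and (CM) holds, then (5.5) has exactly one positive steady state, and it attracts every nonzero solution uniformly.*

*Proof.* Let $V$ be a nonzero steady state of the monotone model, and let $s$ be the least number with $V\le s\zeta$. Then, for some $\delta>0$,
$$V=L_0V-K_0[aV-b(\cdot,V)]\le(sR_0-\delta)\zeta.$$
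Hence $R_0>1$. Thus, if $R_0\le1$, then $B_0^n[M]\downarrow0$. Every entire solution $w$ then has $\pi(w)=0$, so $w=0$. The first assertion follows because orbits are precompact.

If $R_0>1$, then $b(\cdot,\varepsilon\zeta)\ge R_0^{-1/2}a\varepsilon\zeta$ for small $\varepsilon$. So $\varepsilon\zeta$ is a subsolution of the model, and $B_0[\varepsilon\zeta]\ge R_0^{1/2}\varepsilon\zeta$. As in the proof of Theorem 5.1(iii), the model has a least nonzero steady state $V\asymp\zeta$.

For nonzero data, Hopf's lemma gives $\hat v\ge\varepsilon\zeta$ for $t\in[2\tau,3\tau]$, and hence for all $t\ge2\tau$. Every limit $w$ of time translates of $v$ therefore satisfies $\varepsilon'\zeta\le w\le K_0M\asymp\zeta$. By Lemma 4.1, $\pi(w)=V$. By Theorem 4.1(ii), $w$ is the steady state $\pi^{-1}(V)$. ∎

For the functions (5.1), this determines the global dynamics of the nonlocal problem studied in [21] for every delay, every such kernel and variable birth rates. It also extends the bound $e^2$ of [12] from local births with constant coefficients to this setting.

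## References

[1] N. E. Barabanov, Lyapunov indicator of discrete inclusions I, *Autom. Remote Control* 49 (1988), 152–157.

[2] H. Berestycki and J. Fang, Forced waves of the Fisher–KPP equation in a shifting environment, *J. Differential Equations* 264 (2018), 2157–2183.

[3] O. Diekmann and H. G. Kaper, On the bounded solutions of a nonlinear convolution equation, *Nonlinear Anal.* 2 (1978), 721–737.

[4] E. B. Dynkin, *Diffusions, Superdiffusions and Partial Differential Equations*, Amer. Math. Soc., 2002.

[5] T. Faria and G. Röst, Persistence, permanence and global stability for an $n$-dimensional Nicholson system, *J. Dynam. Differential Equations* 26 (2014), 723–744.

[6] F. Forni and R. Sepulchre, A differential Lyapunov framework for contraction analysis, *IEEE Trans. Automat. Control* 59 (2014), 614–628.

[7] H. Guo, K. Wang and M. Zhou, The Hamel–Nadirashvili conjecture for the Fisher–KPP equation, arXiv:2610.27896.

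[8] F. Hamel and N. Nadirashvili, Travelling fronts and entire solutions of the Fisher–KPP equation in $\mathbb R^N$, *Arch. Ration. Mech. Anal.* 157 (2001), 91–163.

[9] S.-B. Hsu and X.-Q. Zhao, Spreading speeds and traveling waves for nonmonotone integrodifference equations, *SIAM J. Math. Anal.* 40 (2008), 776–789.

[10] X. Liang and X.-Q. Zhao, Asymptotic speeds of spread and traveling waves for monotone semiflows with applications, *Comm. Pure Appl. Math.* 60 (2007), 1–40.

[11] R. G. Pinsky, *Positive Harmonic Functions and Diffusion*, Cambridge Univ. Press, 1995.

[12] J. W.-H. So and Y. Yang, Dirichlet problem for the diffusive Nicholson's blowflies equation, *J. Differential Equations* 150 (1998), 317–348.

[13] E. D. Sontag, Global stability of Michaelis–Menten networks, arXiv:2610.24351.

[14] H. R. Thieme, Density-dependent regulation of spatially distributed populations and their asymptotic speed of spread, *J. Math. Biol.* 8 (1979), 173–187.

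[15] A. C. Thompson, On certain contraction mappings in a partially ordered vector space, *Proc. Amer. Math. Soc.* 14 (1963), 438–443.

[16] H. F. Weinberger, Long-time behavior of a class of biological models, *SIAM J. Math. Anal.* 13 (1982), 353–396.

[17] T. Yi, Y. Chen and J. Wu, Unimodal dynamical systems: comparison principles, spreading speeds and travelling waves, *J. Differential Equations* 254 (2013), 3538–3572.

[18] T. Yi and X.-Q. Zhao, Propagation dynamics for monotone evolution systems without spatial translation invariance, *J. Funct. Anal.* 279 (2020), 108722.

[19] T. Yi and X.-Q. Zhao, Spatio-temporal dynamics for non-monotone semiflows with limiting systems having spreading speeds, *J. Differential Equations* 436 (2025), 113267. Theorem numbers refer to the arXiv version of May 2023.

[20] T. Yi and X. Zou, Global attractivity of the diffusive Nicholson blowflies equation with Neumann boundary condition: a non-monotone case, *J. Differential Equations* 245 (2008), 3376–3388.

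[21] T. Yi and X. Zou, On Dirichlet problem for a class of delayed reaction–diffusion equations with spatial non-locality, *J. Dynam. Differential Equations* 25 (2013), 959–979.

[22] L. Zhang and X.-Q. Zhao, The Collatz–Wielandt spectral theory for order-preserving homogeneous systems with nonlocal dispersal, arXiv:2612.02914.

[23] A. Zlatoš, Transition fronts in inhomogeneous Fisher–KPP reaction–diffusion equations, *J. Math. Pures Appl.* 98 (2012), 89–102.
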